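\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\title[Radial Euler-Poisson dynamics]{Radial Euler-Poisson dynamics from one scalar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\def\R{\mathbb{R}}
\def\pa{\partial}
\def\E{\mathbf{E}}
\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\x{\mathbf{x}}
\def\X{\mathbf{X}}
\def\Z{\mathbf{Z}}
\def\grad{\nabla}
\def\div{\grad\cdot}

\begin{document}

\begin{abstract}
We give a short proof of Tan's sharp threshold theorem for the
pressure-less Euler-Poisson equations with radial symmetry. The flow is
written in terms of one scalar ODE that depends smoothly on two
parameters. The chain rule then yields the threshold, the Sobolev
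regularity of the solution, and the absence of blowup at the origin. One
argument covers all dimensions $n\geq2$ and all constant backgrounds
$c\geq0$. It uses no phase plane analysis, no local wellposedness
theory, and no continuation criterion.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}
This paper concerns the pressure-less Euler-Poisson equations
\begin{align}
&\pa_t\rho+\div(\rho\u)=0,\label{eq:density}\\
&\pa_t\u+(\u\cdot\grad)\u=\kappa\E,\qquad
 \E=-\grad\phi,\quad-\Delta\phi=\rho-c,\label{eq:velo}
\end{align}
in $\R^n$, $n\geq2$, with initial data $(\rho_0,\u_0)$. The unknowns are
the density $\rho\geq0$ and the velocity $\u$. The force is repulsive,
$\kappa>0$, and the background $c\geq0$ is constant. The problem is to
decide from the data whether the solution stays smooth forever.

\subsection{The Eulerian approach}
Engelberg, Liu and Tadmor \cite{ELT} introduced critical thresholds for
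this system and settled the one-dimensional case. Wei, Tadmor and Bae
\cite{WTB} treated expanding radial flows with $c=0$. For general radial
data in Sobolev spaces and all $c\geq0$, Tan \cite[Theorem 2.6]{Tan}
showed that global regularity is decided by a system of four ODEs along
characteristic paths, and that blowup does not occur at the origin. This
is the theorem we prove. The Euler-alignment equations, which are also
studied in \cite{Tan}, are not considered here.

The proof in \cite{Tan} has two parts. The first is a local
wellposedness theorem with a continuation criterion, which is quoted.
The second is a bound on two of the four unknowns, obtained by repeated
Riccati comparisons. It treats separately expansion, compression for
$n\geq3$, compression for $n=2$, and positive background. Rozanova
\cite{Roz} and Bhatnagar and Liu \cite{BL} shortened the second part by
means of a first integral. Rozanova and Turzynsky \cite{RT} reduced the
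remaining two equations to a linear system. To reach the Sobolev
statement along this route, one still needs the local theory. One must
also turn bounds on individual paths into a bound that is uniform in the
radius.

\subsection{The Lagrangian approach}
It is classical that a spherical shell obeys a second order ODE with a
conserved energy, and that the solution breaks down when the Jacobian of
the flow vanishes \cite[Section 5]{ELT}. In this way, Masaki \cite{Mas}
characterized global classical solutions for $c=0$, including
compressing ones. Carrillo and Shu \cite{CS} did so for $c>0$, $n\neq4$,
for $C^1$ solutions on a moving ball. Their local existence lemma uses
the ratio of the current radius of a shell to its initial radius. A
Lagrangian treatment of the related Euler-Monge-Amp\`ere system is given
in \cite{TT}.

\medskip
We borrow the ODE, its energy, and the ratio of radii from these works.
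The simplification comes from regarding this ratio as a fixed smooth
function $A$ of time and two parameters, so that the flow is
\begin{equation}\label{eq:flow}
 \X(\x,t)=A\big(t;q_0(\x),s_0(\x)\big)\,\x,\qquad
 \text{where}\quad\u_0=q_0\x,\quad\E_0=s_0\x.
\end{equation}
One inequality shows that \eqref{eq:flow} is defined for all time,
before any solution of the PDE has been constructed. The chain rule does
the rest. It shows that the \emph{spectral gap} of $\grad\X$ vanishes at
the origin and at infinity, so that $\grad\X$ cannot degenerate there,
and uniformity in the radius follows by compactness. It also exhibits
$\grad\X$ as a smooth function of Sobolev functions, so that no energy
estimate for the PDE is needed. Besides basic ODE theory, we use only
textbook properties of Sobolev spaces.

Section \ref{sec:radial} contains the setup and the statement, and
section \ref{sec:proof} contains the proof. Section
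\ref{sec:discussion}, which the proof does not use, examines the
definition of the subcritical region and the assumption at the origin.

\section{Radially symmetric solutions and the threshold condition}\label{sec:radial}
Fix a real number $m>\frac n2$, and write $H^m=H^m(\R^n)$. Its elements
are continuous and vanish at infinity. All data and solutions below are
radial:
\[\rho=\rho(r,t),\qquad\u=\frac{\x}{r}u(r,t),\qquad r=|\x|.\]

\subsection{Radial vector fields}
For a continuous radial function $f$, set
\[Mf(\x)=\int_0^1f(\lambda\x)\lambda^{n-1}\,d\lambda
 =r^{-n}\int_0^rf(\xi)\xi^{n-1}\,d\xi.\]
By Gauss's law, $\x Mf$ is the only continuous radial field with
divergence $f$. Its gradient is
\begin{equation}\label{eq:gradv}
 \grad(\x Mf)=(Mf)\,I+(f-nMf)\frac{\x\otimes\x}{r^2}.
\end{equation}
Since $f-nMf$ vanishes at the origin, the field is $C^1$.

\begin{lemma}\label{lem:M}
If $f\in H^m$ is radial, then $Mf$ and $\grad(\x Mf)$ belong to $H^m$.
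\end{lemma}
\begin{proof}
We have $\|f(\lambda\cdot)\|_{H^m}\leq\lambda^{-n/2}\|f\|_{H^m}$ for
$0<\lambda\leq1$, so $\|Mf\|_{H^m}\leq\frac2n\|f\|_{H^m}$. Let
$\v=\x Mf$. By \eqref{eq:gradv}, $\grad\v$ is symmetric, has trace $f$,
and lies in $L^2$. Hence $\Delta\pa_jv_i=\pa_i\pa_jf$, and the Fourier
transform of $\pa_jv_i$ is $\xi_i\xi_j|\xi|^{-2}\hat f$.
\end{proof}

Following \cite{Tan}, we use the quantities
\[p=\pa_ru=\div\u-(n-1)q,\qquad q=\frac ur=M(\div\u),\qquad
 s=-\frac{\pa_r\phi}{r}=M(\rho-c).\]
In particular, the field in \eqref{eq:velo} is $\E=s\x$. Suppose
$\rho_0-c\in H^m$ and $\u_0\in H^{m+1}$. By Lemma \ref{lem:M}, the
vector $(p_0,q_0,s_0,\rho_0)$ is a continuous function of $r$ on the
\emph{compact} interval $[0,\infty]$, equal to $(0,0,0,c)$ at
$r=\infty$. Moreover,
\begin{equation}\label{eq:gaps}
 r\pa_rq_0=p_0-q_0\quad\text{and}\quad r\pa_rs_0=\rho_0-c-ns_0
 \quad\text{vanish at $r=0$ and $r=\infty$}.
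\end{equation}
By \eqref{eq:gradv}, these are the gaps between the radial and
tangential eigenvalues of $\grad\u_0$ and $\grad\E_0$.

\subsection{Main result}
A \emph{smooth solution} on a time interval $J$ is a radial pair with
\begin{equation}\label{eq:class}
 \u\in C^1(\R^n\times J),\qquad\rho-c,\ \grad\u\in C(J;H^m),
\end{equation}
that satisfies \eqref{eq:velo} pointwise and \eqref{eq:density} in the
sense of distributions. The threshold is expressed through the ODE system
\begin{equation}\label{eq:four}
 \begin{cases}
  p'=-p^2+\kappa(\rho-c-(n-1)s),\\
  q'=-q^2+\kappa s,\\
  s'=-(ns+c)q,\\
  \rho'=-\rho(p+(n-1)q).
 \end{cases}
\end{equation}

\begin{definition}[Subcritical region \cite{Tan}]\label{def:Sigma}
The set $\Sigma\subset\R^4$ consists of the points
$(p_0,q_0,s_0,\rho_0)$ with $\rho_0\geq0$ and $s_0>-\frac cn$ from which
the solution of \eqref{eq:four} exists for all $t\geq0$.
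\end{definition}

Requiring the solution to be bounded uniformly in time gives the same
set; see Proposition \ref{prop:uniform}.

\begin{theorem}[Sharp threshold condition]\label{thm:main}
Let $n\geq2$, $\kappa>0$, $c\geq0$ and $m>\frac n2$. Take radial data
with $\rho_0-c\in H^m$, $\u_0\in H^{m+1}$, $\rho_0\geq0$ and
$\rho_0(0)>0$. Then \eqref{eq:density}-\eqref{eq:velo} has a unique
maximal smooth solution, defined on an interval $[0,T_*)$ with $T_*>0$.
\begin{itemize}
\item[(i)] (Subcritical region) We have $T_*=\infty$ if
\begin{equation}\label{eq:threshold}
 \left(\pa_ru_0(r),\frac{u_0(r)}r,-\frac{\pa_r\phi_0(r)}r,\rho_0(r)\right)
 \in\Sigma\qquad\text{for all }r>0.
\end{equation}
\item[(ii)] (Supercritical region) Otherwise $T_*<\infty$, and $\pa_ru$
is unbounded below as $t\to T_*$. The blowup is away from the origin: no
characteristic path from $r>0$ reaches the origin by time $T_*$, and
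$\rho$ and $\grad\u$ are bounded on $B\times[0,T_*)$ for some ball $B$
centered at the origin.
\item[(iii)] (Square integrability) If $\grad\phi_0\in L^2$, then
$\u\in C([0,T_*);H^{m+1})$. If $\grad\phi_0\notin L^2$, then there is no
solution with $\u\in C([0,T];H^{m+1})$ for any $T>0$.
\end{itemize}
\end{theorem}

\begin{remark}
The statement makes two points of \cite[Theorem 2.6]{Tan} explicit.
First, the assumption $\rho_0(0)>0$ appears in \cite{Tan} in the
derivation of \eqref{eq:four}, and not in the theorem. Section
\ref{sec:vacuum} shows that the theorem is false without it. Second,
\cite{Tan} places $\u$ in $C([0,T];H^{m+1})$. By (iii), we obtain this
regularity whenever a solution in that class exists even for a short
time. The condition $\grad\phi_0\in L^2$ is not automatic: it always
fails when $n=2$ and $c=0$, since then $r|\E_0|$ is positive and
nondecreasing. A similar obstruction in one dimension was found in
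\cite{CKKT}.
\end{remark}

\section{Proof of the threshold condition}\label{sec:proof}

\subsection{The scalar equation}
Given $(q_0,s_0)\in\R^2$, put $\sigma=s_0+\frac cn$, and let
$a(t)=A(t;q_0,s_0)$ be the maximal positive solution of
\begin{equation}\label{eq:a}
 a''=\kappa\sigma a^{1-n}-\frac{\kappa c}{n}a,\qquad a(0)=1,\quad a'(0)=q_0.
\end{equation}
By smooth dependence on parameters, $A$ is a smooth function on an open
subset of $\R^3$. We write $A_q$ and $A_s$ for its derivatives in $q_0$
and $s_0$. Note that $A(t;0,0)=1$ for all $t$.

\begin{lemma}\label{lem:a}
If $\sigma>0$, then $a$ exists for all $t\geq0$, $\inf a>0$, and $a'/a$
is bounded.
\end{lemma}
\begin{proof}
Multiply \eqref{eq:a} by $a'$ and integrate. With
$e_0=\frac12q_0^2+\frac{\kappa c}{2n}$,
\begin{equation}\label{eq:energy}
 0\leq\frac12(a')^2+\frac{\kappa c}{2n}a^2
 =e_0+\kappa\sigma\int_1^a\xi^{1-n}\,d\xi\leq e_0+\kappa\sigma\ln a.
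\end{equation}
The last step holds both for $a\geq1$ and for $a<1$, because $n\geq2$.
Thus $a\geq\exp(-\frac{e_0}{\kappa\sigma})$, and
$(a'/a)^2\leq2a^{-2}(e_0+\kappa\sigma\ln a)$ is bounded. So $(a,a')$
stays in a compact subset of $(0,\infty)\times\R$ on bounded time
intervals.
\end{proof}

Given also $p_0$ and $\rho_0$, define
\begin{equation}\label{eq:b}
 b=a+(p_0-q_0)A_q+(\rho_0-c-ns_0)A_s.
\end{equation}

\begin{lemma}\label{lem:b}
Let $\sigma>0$ and $\rho_0\geq0$. Then $(p_0,q_0,s_0,\rho_0)\in\Sigma$
if and only if $b(t)>0$ for all $t\geq0$.
\end{lemma}
\begin{proof}
Let $Ly=y''+\kappa\big((n-1)\sigma a^{-n}+\frac cn\big)y$. Equation
\eqref{eq:a} and its derivatives in $q_0$ and $s_0$ read
$La=\kappa n\sigma a^{1-n}$, $LA_q=0$ and $LA_s=\kappa a^{1-n}$. Hence
\begin{equation}\label{eq:Lb}
 Lb=\kappa\rho_0a^{1-n},\qquad b(0)=1,\quad b'(0)=p_0.
\end{equation}
Substituting \eqref{eq:a} and \eqref{eq:Lb}, we see that
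\begin{equation}\label{eq:solution}
 (p,q,s,\rho)=\left(\frac{b'}b,\ \frac{a'}a,\ \frac{\sigma}{a^n}-\frac cn,\
 \frac{\rho_0}{a^{n-1}b}\right)
\end{equation}
solves \eqref{eq:four} as long as $b>0$. At a first zero of $b$,
$\int_0^tp\,d\tau=\ln b(t)\to-\infty$, so this solution blows up.
\end{proof}

\subsection{The flow map and its spectral gap}
Take data as in Theorem \ref{thm:main}, and let $a(r,t)$ and $b(r,t)$ be
the functions attached to $(p_0,q_0,s_0,\rho_0)(r)$. For
$0\leq r<\infty$ we have $\sigma=M\rho_0>0$, so Lemma \ref{lem:a}
applies. For $r=\infty$ we have $a\equiv1$. Therefore $a$, $b$ and their
time derivatives are defined and continuous on
$[0,\infty]\times[0,\infty)$, and $a>0$. From \eqref{eq:gaps} and
\eqref{eq:b}, we get $b=\pa_r(ra)$ and
\begin{equation}\label{eq:ends}
 b=a>0\qquad\text{at $r=0$ and $r=\infty$, for all $t\geq0$}.
\end{equation}

Set $\X(\x,t)=a(r,t)\x$. By the chain rule,
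\begin{equation}\label{eq:gradX}
 \grad\X=aI+A_q(\grad\u_0-q_0I)+A_s(\grad\E_0-s_0I)
 =aI+(b-a)\frac{\x\otimes\x}{r^2}.
\end{equation}
The last term and its time derivative tend to zero at the origin, so
$\X$ and $\X'=\pa_t\X$ are $C^1$. The radial eigenvalue of $\grad\X$ is
$b$, the others equal $a$, and $\det\grad\X=a^{n-1}b$.

\begin{proposition}[Construction of the solution]\label{prop:flow}
A smooth solution on $[0,T]$ exists if and only if $b>0$ on
$[0,\infty]\times[0,T]$. It is unique, its flow is $\X$, and
\begin{equation}\label{eq:formula}
 \u(\X,t)=\X',\qquad\rho(\X,t)=\frac{\rho_0}{\det\grad\X},\qquad
 (\grad\u)(\X,t)=\grad\X'\,(\grad\X)^{-1}.
\end{equation}
Moreover, $\u\in C([0,T];L^2)$ if and only if $\E_0\in L^2$.
\end{proposition}

The proposition is a change of variables, carried out in section
\ref{sec:change}. We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
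Let $T_*$ be the infimum of the times at which $b(\cdot,t)$ has a zero
in $[0,\infty]$. By compactness, the infimum is attained if it is
finite. As $b(\cdot,0)=1$, we have $T_*>0$. Proposition \ref{prop:flow}
gives a unique maximal solution on $[0,T_*)$, and proves (iii). By
\eqref{eq:ends}, $b$ can vanish only at $0<r<\infty$. So by Lemma
\ref{lem:b}, $T_*=\infty$ if and only if \eqref{eq:threshold} holds.

Suppose $T_*<\infty$ and $b(r_*,T_*)=0$. Along the path from $r_*$ we
have $\pa_ru=b'/b$, whose time integral tends to $-\infty$. On the other
hand, compactness and \eqref{eq:ends} give $\delta>0$ such that
\[a\geq\delta\ \text{ on }[0,\infty]\times[0,T_*],\qquad
 b\geq\delta\ \text{ on }[0,\delta]\times[0,T_*].\]
Thus $|\X|\geq\delta r$, and no path from $r>0$ reaches the origin. The
ball of radius $\delta^2$ is visited only by paths with $r\leq\delta$,
and on these \eqref{eq:formula} bounds $\rho$ and $\grad\u$ uniformly.
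\end{proof}

\subsection{Return to Eulerian variables}\label{sec:change}
We recall two standard facts, valid for $m>\frac n2$; see
\cite[Chapters 4 and 5]{RS}.
\begin{itemize}
\item[(S1)] For $0\leq\theta\leq m$,
$\|fg\|_{H^\theta}\leq C\|f\|_{H^m}\|g\|_{H^\theta}$.
\item[(S2)] Let $w\in H^m$ take values in $\R^N$, and let $K$ be the
closure of its range. If $F(t,z)$ is smooth near $[0,T]\times K$ and
$F(t,0)=0$, then $F(t,w)\in C([0,T];H^m)$.
\end{itemize}
Step 3 below is a version of the well-known continuity of composition
with Sobolev diffeomorphisms; compare \cite{IKT}. We include the
argument because $\X-\x$ need not be in $L^2$.

\begin{proof}[Proof of Proposition \ref{prop:flow}]
\textit{Step 1: the equations.} Let $\rho$ be continuous and radial, and
let $\u$ be a radial $C^1$ field with bounded gradient, with initial
values $(\rho_0,\u_0)$. The flow of $\u$ has the form
$\Z=\tilde a(r,t)\x$, with $\tilde a>0$ and $\det\grad\Z>0$. Equation
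\eqref{eq:density} is equivalent to $\rho(\Z,t)\det\grad\Z=\rho_0$.
Integrating this identity over the ball of radius $r$ gives
\[s(\Z,t)+\frac cn=\sigma\tilde a^{-n}.\]
Given this, \eqref{eq:velo}, which reads $\Z''=\kappa s(\Z,t)\Z$, says
exactly that $\tilde a$ solves \eqref{eq:a}. Hence the pair solves
\eqref{eq:density}-\eqref{eq:velo} if and only if $\Z=\X$ and
$\rho(\X,t)\det\grad\X=\rho_0$. This proves uniqueness,
\eqref{eq:formula}, and, with \eqref{eq:ends}, the necessity of $b>0$.

Conversely, let $b>0$ on $[0,\infty]\times[0,T]$. Then $a$ and $b$ lie
between two positive constants. So $r\mapsto ra(r,t)$ is an increasing
bijection of $[0,\infty)$, and the maps $\X(\cdot,t)$ are uniformly
bi-Lipschitz $C^1$ diffeomorphisms. Now \eqref{eq:formula} defines a
pair as above with flow $\X$, which is therefore a solution. It remains
to check its Sobolev regularity.

\textit{Step 2: regularity along the flow.} By Lemma \ref{lem:M},
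\[w=(q_0,s_0,\rho_0-c,\grad\u_0,\grad\E_0)\in H^m.\]
The first formula in \eqref{eq:gradX} expresses $\grad\X$ as a smooth
function of $(t,w)$, equal to $I$ at $w=0$. Its determinant is bounded
below on the range of $w$. So (S2) gives
\begin{equation}\label{eq:lagreg}
 (\grad\X)^{-1}-I,\quad\frac{\rho_0}{\det\grad\X}-c,\quad
 \grad\X'\,(\grad\X)^{-1}\ \in\ C([0,T];H^m).
\end{equation}

\textit{Step 3: composition.} Let $S_tf=f\circ\X(\cdot,t)^{-1}$. These
operators are uniformly bounded on $L^2$ and $H^1$, and by interpolation
on $H^\theta$ for $0\leq\theta\leq1$. Since
\[\grad(S_tf)=S_t\big((\grad\X)^{-1}\grad f\big),\]
(S1) and \eqref{eq:lagreg} turn a uniform bound on $H^\theta$, with
$\theta\leq m$, into one on $H^{\theta+1}$. The bound thus holds for
$0\leq\theta\leq m+1$. For $f\in C_c^\infty$, the curve $t\mapsto S_tf$
is continuous in $L^2$ and bounded in $H^{m+1}$, hence continuous in
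$H^m$. By density, $S_t$ is strongly continuous on $L^2$ and on $H^m$.
Applying it to the last two functions in \eqref{eq:lagreg} yields
\eqref{eq:class}.

\textit{Step 4: square integrability.} Since $\pa_tA(t;0,0)=0$, we have
\[|\X'|\leq C(|q_0|+|s_0|)r=C(|\u_0|+|\E_0|).\]
If $\E_0\in L^2$, then $\X'\in C([0,T];L^2)$ by dominated convergence,
and the same holds for $\u=S_t\X'$. Conversely, let
$\u\in C([0,T];L^2)$. By Gauss's law and \eqref{eq:density},
$\E(t)-\E_0=-\int_0^t\rho\u\,d\tau\in C([0,T];L^2)$. Integrating
\eqref{eq:velo} gives $\int_0^T\E\,dt\in L^2$. Hence $\E_0\in L^2$.
\end{proof}

\section{Further discussion}\label{sec:conclusion}\label{sec:discussion}

\subsection{Uniform boundedness in the subcritical region}
In \cite{Tan}, $\Sigma$ is defined through global boundedness of the
solution of \eqref{eq:four}. The proof there interprets this as the
absence of finite time blowup, as we did. The stronger interpretation
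leads to the same theorem.

\begin{proposition}\label{prop:uniform}
Every solution of \eqref{eq:four} that starts in $\Sigma$ is bounded on
$[0,\infty)$.
\end{proposition}

The Wronskian used below is, up to normalization, a quantity introduced
in \cite{BL}. The argument for $c>0$ is an infinitesimal form of the
observation in \cite{CS} that neighboring shells must have equal periods.

\begin{proof}
We use \eqref{eq:solution}. Lemma \ref{lem:a} bounds $q$ and $s$. If
$\rho$ is bounded, then $|p'+p^2|\leq N^2$ for some $N>0$. It follows
that $p\leq\max\{p_0,N\}$, and that $p\geq-N$, since otherwise $p$ blows
up. So we may assume $\rho_0>0$, and it suffices to bound $a^{n-1}b$
from below. Differentiating \eqref{eq:a} in time gives $La'=0$. By
\eqref{eq:Lb}, $W=a'b'-a''b$ satisfies $W'=\kappa\rho_0a^{1-n}a'$, so
\begin{equation}\label{eq:W}
 W(t)=W(0)+\kappa\rho_0\int_1^{a(t)}\xi^{1-n}\,d\xi.
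\end{equation}

\textit{Positive background.} We show that the positive function $b$ is
periodic. If $a$ is constant, this follows from
$b''+\kappa cb=\kappa\rho_0$. Otherwise $a$ has a period $P$, because
the potential in \eqref{eq:a} is strictly convex and tends to $+\infty$
at $0$ and $\infty$. The function $h=b(\cdot+P)-b$ solves $Lh=0$, and
its Wronskian with $a'$ vanishes by \eqref{eq:W}. So $h=\gamma a'$ for a
constant $\gamma$, and $b(t+jP)=b(t)+j\gamma a'(t)$ for all integers
$j\geq0$. As $b>0$ and $a'$ takes both signs, $\gamma=0$.

\textit{Zero background.} There is a time $t_0$ with $a'(t_0)>0$;
otherwise $a\leq1$ and $a''\geq\kappa\sigma$ forever, which is
impossible. On $[t_0,\infty)$, both $a'$ and $W$ increase, and
$a\to\infty$. If $W$ becomes nonnegative there, then $b'>0$ from that
time on, and we are done. Otherwise $W<0$ on $[t_0,\infty)$. Then
\eqref{eq:W} forces $n\geq3$ and
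$-W\geq\frac{\kappa\rho_0}{n-2}a^{2-n}$, and the identity in
\eqref{eq:energy} bounds $a'$. Since $(b/a')'=W/(a')^2$ and $b/a'>0$,
\[\frac{b(t)}{a'(t)}\geq\int_t^\infty\frac{-W}{(a')^2}\,d\tau
 \gtrsim\int_{a(t)}^{2a(t)}\xi^{2-n}\,d\xi\gtrsim a(t)^{3-n},
 \qquad t\geq t_0.\]
Hence $a^{n-1}b\gtrsim a^2$.
\end{proof}

\subsection{Vacuum at the origin}\label{sec:vacuum}
The assumption $\rho_0(0)>0$ cannot be removed from Theorem
\ref{thm:main}. Take
\[n=4,\quad\kappa=1,\quad c=4,\qquad\u_0=0,\quad\rho_0=4(1-e^{-r^2}).\]
Then $\rho_0-c$ is a Schwartz function and $\E_0\in L^2$. The function
$\sigma(r)=M\rho_0(r)$ is increasing, is positive for $r>0$, and
vanishes at $r=0$. Equation \eqref{eq:a} becomes the Ermakov-Pinney
equation $a''+a=\sigma a^{-3}$ \cite{Pin}, with solution
\[a(r,t)=\big(\cos^2t+\sigma(r)\sin^2t\big)^{1/2}.\]
For $r>0$ we have $b=\pa_r(ra)\geq a>0$, so \eqref{eq:threshold} holds
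by Lemma \ref{lem:b}. By Step 1 above, a smooth solution on
$[0,\frac\pi2]$ would have the flow $a\x$, and therefore
\[\sqrt{\sigma(r)}=a\big(r,\tfrac\pi2\big)\geq
 \exp\Big(-\int_0^{\pi/2}\|\grad\u(\cdot,t)\|_{L^\infty}\,dt\Big)>0
 \qquad\text{for all }r>0.\]
This fails as $r\to0$. Thus every path with $r>0$ is subcritical, and
yet a singularity forms at the origin.

\end{document}
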